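\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand\R{{\mathbb R}}
\newcommand\N{{\mathbb N}}
\newcommand\G{\mathcal G}
\newcommand\LL{\mathcal L}
\newcommand\ee{{\mathcal E}}
\newcommand\JJ{{\mathcal J}}
\newcommand\dx{{\,dx}}
\newcommand\vv{{\mathrm v}}
\newcommand\ww{{\mathrm w}}
\newcommand\ti{{\mathtt t}}
\newcommand\eps{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Generic uniqueness and finiteness of the exceptional masses\\ for NLS ground states on metric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dovetta, Serra and Tilli proved that, on a noncompact metric graph, NLS ground states with the same mass have the same Lagrange multiplier, unless the mass lies in an at most countable set $Z$. We first show that $Z$ is finite for every power $p\in(2,6]$, with a bound depending only on $p$ and on the number of bounded edges. Then we prove that on every noncompact graph other than the line, for generic lengths of the edges, the ground state itself is unique except at finitely many masses. Genericity cannot be dropped, even modulo isometries. Finally, for $p\in(2,6)$, we show that every finite set of masses is exactly the set $Z$ of some graph. The proofs combine variational arguments with o-minimal geometry.
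\end{abstract}

\section{Introduction}

In this paper we study how often uniqueness can fail for the minimizers of the NLS energy
\[
E(u,\G)=\frac12\int_\G|u'|^2\dx-\frac1p\int_\G|u|^p\dx,\qquad p\in(2,6],
\]
among the functions of mass $\|u\|_{L^2(\G)}^2=\mu$ on a noncompact metric graph $\G$. Such a minimizer is positive up to a change of sign, and the positive ones are called \emph{ground states of mass $\mu$}. They satisfy
\begin{equation}\label{nls}
u''+|u|^{p-2}u=\lambda u
\end{equation}
with Kirchhoff vertex conditions. The multiplier $\lambda$ is part of the unknown, so that two ground states of equal mass need not solve the same equation. We call $Z(\G)$ the set of masses carrying two ground states with different multipliers.

The general theory is due to Dovetta, Serra and Tilli \cite{DST}. They proved that $Z(\G)$ is at most countable, and that outside $Z(\G)$ the ground state is unique on two families of graphs with a single bounded edge: the tadpole, and a terminal edge attached to several half-lines. They also built, for $p<6$ and any given $\mu$, a graph with $\mu\in Z(\G)$. Uniqueness outside $Z(\G)$ on other graphs was left open, with the expectation that it would have to be examined one graph at a time and might fail in exceptional cases.

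Later work showed that $Z(\G)$ is often nonempty. For $p$ slightly below $6$ this was proved by Agostinho, Correia and Tavares \cite{ACT1} on the $\mathcal T$-graph, and by Dovetta \cite{D} on the tadpole, on several other noncompact graphs and on all compact ones. Uniqueness is known in special situations: on the tadpole for $p=4$ and $p=6$ (\cite{KMPX,NP}), on the $\mathcal T$-graph and the tadpole when $\lambda$ is fixed instead of $\mu$ (\cite{ACT1,ACT2}, the latter also treating other single-knot graphs), and, up to symmetries, on the interval and the circle for $p$ close to $2$ (\cite{DG}). As far as we know, countability is still the only general restriction on $Z(\G)$, and there is no uniqueness theorem for graphs of arbitrary topology over the whole range of masses.

Our first result, Theorem \ref{thm1}, replaces countability with finiteness. The cardinality of $Z(\G)$ is bounded in terms of $p$ and of the number of bounded edges, whatever the lengths and the number of half-lines, and the ground state level is piecewise analytic. The main obstacle is the limit of large mass or of long edges, where the energies of competing states may differ by exponentially small amounts and solutions approach $u=0$, a point at which the nonlinearity is not analytic. We deal with it by describing all ground states in an o-minimal structure. This way of proving uniform finiteness comes from the study of limit cycles, and for irrational $p$ we rely on a theorem of Kaiser, Rolin and Speissegger \cite{KRS} developed for that purpose.

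The second result, Theorem \ref{thm2}, concerns uniqueness itself. For every topology and for generic lengths, there is at most one ground state, apart from a bounded number of masses. This can be seen as a nonlinear counterpart of the generic simplicity of eigenvalues on graphs (\cite{F,BLiu}). Proposition \ref{hidden} shows that some restriction on the lengths is necessary, as suspected in \cite{DST}.

Finally, Theorem \ref{thm3} shows that for $p<6$ nothing beyond finiteness holds in general: a set of masses is of the form $Z(\G)$ if and only if it is finite.

\medskip
Section \ref{state} contains the precise statements and the tools that we quote. Section \ref{action} collects some properties of action ground states. Theorem \ref{thm1} is proved in Section \ref{finite}, uniqueness in Section \ref{uni} and non-uniqueness in Section \ref{nonuni}. Two technical lemmas are deferred to the Appendix.

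\section{Notation, setting and main results}\label{state}

A \emph{noncompact graph} is a connected metric graph with finitely many edges, among which there is a half-line. Loops and multiple edges are allowed. We leave aside the real line, where ground states are explicit. Since vertices of degree two can be erased, \emph{we assume that there are none}. We denote by $n$ the number of bounded edges, by $\ell=(\ell_e)\in(0,\infty)^n$ their lengths and by $N_\vv$ the number of half-lines at the vertex $\vv$. We write $\G_\ell$ when the lengths vary and the combinatorial graph is fixed.

As in \cite{DST}, $H^1_\mu(\G)$ is the set of real functions in $H^1(\G)$ with $\|u\|_2^2=\mu$, and
\[
\ee_\G(\mu)=\inf_{u\in H^1_\mu(\G)}E(u,\G),\qquad \LL(u)=\frac{\|u\|_p^p-\|u'\|_2^2}{\|u\|_2^2}.
\]
The set of (positive) ground states of mass $\mu$, possibly empty, is $M(\mu)$. The multiplier of $u\in M(\mu)$ is $\LL(u)$, so that
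\[
Z(\G)=\{\mu>0\;:\;\LL\text{ takes at least two values on }M(\mu)\}.
\]

\begin{theorem}\label{thm1}
Let $p\in(2,6]$ and $n\in\N$. There is a constant $C(p,n)$ with the following property. For every noncompact graph $\G$ with $n$ bounded edges one can remove at most $C(p,n)$ points from $(0,\infty)$ so that, on each of the remaining open intervals, either
\begin{itemize}
\item[i)] $M(\mu)=\emptyset$ for every $\mu$, or
\item[ii)] $M(\mu)\ne\emptyset$ for every $\mu$, the level $\ee_\G$ is real analytic with $\ee_\G''<0$, and $\LL\equiv-2\ee_\G'(\mu)$ on $M(\mu)$.
\end{itemize}
In particular, $\#Z(\G)\le C(p,n)$.
\end{theorem}

\begin{theorem}\label{thm2}
Let $p\in(2,6]$ and fix any noncompact combinatorial graph with $n\ge1$ bounded edges. There is an open dense cone $\Omega\subset(0,\infty)^n$, whose complement is a finite union of analytic manifolds of dimension less than $n$, such that for every $\ell\in\Omega$
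\[
\#\{\mu>0\;:\;\G_\ell\text{ has more than one ground state of mass }\mu\}\le C'(p,n).
\]
\end{theorem}

When $n=1$ the cone $\Omega$ is the whole of $(0,\infty)$. Thus the uniqueness theorems of \cite{DST} hold with finitely many exceptions, whose number is bounded in terms of $p$ only. For larger $n$ the cone may be a proper subset, and symmetry is not the only reason.

\begin{proposition}\label{hidden}
Let $p\in(2,6)$ and let $K\subset(0,\infty)$ be a compact interval. There is a noncompact graph that has, for every $\mu\in K$, two ground states of mass $\mu$ with the same multiplier that are not mapped into each other by any isometry of the graph.
\end{proposition}

The last result is the converse of the finiteness of $Z(\G)$.

\begin{theorem}\label{thm3}
Let $p\in(2,6)$ and let $F\subset(0,\infty)$ have $k\ge1$ elements. There is a noncompact tree $\G$ with $2k+1$ bounded edges such that $Z(\G)=F$. Moreover, $\G$ has exactly two ground states of mass $\mu$ if $\mu\in F$, and at most one if $\mu\notin F$.
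\end{theorem}

\begin{remark}
The empty set is $Z(\R^+)$. Theorem \ref{thm3} gives $C(p,2k+1)\ge k$, so the dependence on $n$ in Theorem \ref{thm1} is unavoidable. Our proof gives no explicit value for $C(p,n)$, and we do not know whether it can be taken independent of $p$. Nor do we determine which finite sets occur when $p=6$.
\end{remark}

We now list the tools that we use. By \cite[Theorem 3.3]{AST2}, for $p<6$,
\begin{equation}\label{suff}
\ee_\G(\mu)<\ee_\R(\mu)\quad\Longrightarrow\quad M(\mu)\neq\emptyset .
\end{equation}
Since $\ee_{\R^+}<\ee_\R$, a compactly supported test function shows that \eqref{suff} applies to all $\mu\ge\mu_0>0$ as soon as $\G$ has a terminal edge that is long enough, in terms of $p$ and $\mu_0$. By \cite[Proposition 3.1]{AST}, if $0\le u\in H^1(\G)$ takes almost every value in $(0,\|u\|_\infty)$ at least twice, its symmetric rearrangement $\widehat u\in H^1(\R)$ satisfies
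\begin{equation}\label{PS}
\|\widehat u'\|_2\le\|u'\|_2,
\end{equation}
and equality requires almost every such value to be taken exactly twice.

A \emph{structure} on the real field is a family of subsets of the spaces $\R^m$, called \emph{definable}, that contains the semialgebraic sets and is stable under Boolean operations, products and projections. A map is definable if its graph is. Whatever is described from definable objects by finitely many quantifiers over real variables, such as an infimum or a derivative, is definable. The structure is \emph{o-minimal} if the definable subsets of $\R$ are finite unions of points and intervals.

We work in the Pfaffian closure of the structure $\R_{\mathcal Q}$ of \cite{KRS}, of which we need only the following properties.

\begin{itemize}
\item[(O1)] It is o-minimal. The functions $\exp$, $\log$ and the restrictions of analytic functions to compact boxes are definable. It has analytic cell decomposition: given finitely many definable sets and maps, the space splits into finitely many analytic cells, compatible with the sets, on which the maps are analytic (\cite[Theorem A]{KRS}, \cite{S}, \cite{LS}).
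\item[(O2)] If $g(x,s)$ is globally subanalytic, that is, definable from restricted analytic functions alone, and is integrable in $s$, then $x\mapsto\int g(x,s)\,ds$ is definable (\cite{CLR,CM}).
\item[(O3)] Consider a family of planar vector fields, jointly analytic in the point and in a parameter $\nu\in\R^m$, that leave the coordinate axes invariant. Assume that the linear part at the origin is independent of $\nu$ and has eigenvalues with negative irrational ratio. Then the transition map across this saddle, between two fixed segments transverse to the axes, is definable as a function of the initial point and of $\nu$, for initial points near the axis and $\nu$ near $0$ (\cite{KRS}, section on analytic unfoldings).
\end{itemize}

We also use the standard consequences of o-minimality (see \cite{vdD}). Countable definable sets are finite, and the finite members of a definable family have bounded cardinality. Points can be selected definably in the nonempty members of a definable family. A definable subset of $\R^m$ has dimension $m$ if and only if it has interior points, and has the same dimension as its closure. If all fibres of a definable surjection have dimension $d$, the dimensions of domain and image differ by $d$.

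\section{Properties of action ground states}\label{action}

Throughout we set $q=p-2$. For $\lambda>0$ let
\[
J_\lambda(u)=E(u,\G)+\frac\lambda2\|u\|_2^2,\qquad \JJ_\G(\lambda)=\inf_{u\neq0}\,\max_{s>0}J_\lambda(su).
\]
An \emph{action ground state of frequency $\lambda$} is a positive solution of \eqref{nls} with $J_\lambda(u)=\JJ_\G(\lambda)$. The scaling
\begin{equation}\label{scaling}
u(x)=\lambda^{1/q}v(\sqrt\lambda\,x),\qquad \|u\|_2^2=\lambda^{\frac2q-\frac12}\|v\|_2^2,\qquad J_\lambda(u)=\lambda^{\frac2q+\frac12}J_1(v)
\end{equation}
turns frequency $\lambda$ on $\G_\ell$ into frequency $1$ on $\G_{\sqrt\lambda\ell}$. When no frequency is mentioned, it is $1$. In this case action ground states are the positive minimizers for
\[
S(\G)=\inf_{u\ne0}\|u\|_{H^1}^2/\|u\|_p^2,
\]
normalized by $\|u\|_{H^1}^2=\|u\|_p^p$, and $\JJ_\G(1)=(\frac12-\frac1p)S(\G)^{p/q}$. On $\R$ they are the translates of the even soliton $\phi$, and we put $P=\|\phi\|_{L^p(\R)}^p$.

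The first lemma is known (see \cite{DDGST} for $i)$, and \cite{DST2,JL} for $ii)$ and $iii)$). We include the short proof.

\begin{lemma}\label{dual}
Let $\G$ be a noncompact graph.
\begin{itemize}
\item[i)] $S(\G)\le S(\R)$, and if the inequality is strict then normalized minimizing sequences are precompact.
\item[ii)] $\ee_\G(\mu)=\inf_{\lambda>0}\big(\JJ_\G(\lambda)-\lambda\mu/2\big)$ for every $\mu>0$.
\item[iii)] If $u\in M(\mu)$ and $\lambda=\LL(u)$, then $\lambda>0$, $u$ is an action ground state of frequency $\lambda$, and all action ground states of frequency $\lambda$ have mass $\mu$. If $\ee_\G$ is differentiable at $\mu$, then $\lambda=-2\ee_\G'(\mu)$.
\end{itemize}
\end{lemma}

\begin{proof}
$i)$ The inequality follows by placing compactly supported functions on a half-line. Let $u_k\rightharpoonup u$ be minimizing with $\|u_k\|_p=1$, and let $\theta=\|u\|_p^p$. Since $u_k-u\to0$ uniformly on compact sets, $\|u_k-u\|_{H^1}^2\ge S(\R)\|u_k-u\|_p^2+o(1)$. The Brezis--Lieb lemma gives $S(\G)\ge S(\G)\theta^{2/p}+S(\R)(1-\theta)^{2/p}$. If $S(\G)<S(\R)$ this forces $\theta=1$, and the convergence is strong.

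$ii)$ Every ray $\{su\}$ meets $H^1_\mu(\G)$, so
\begin{equation}\label{young}
\JJ_\G(\lambda)\ge\ee_\G(\mu)+\lambda\mu/2\qquad\text{for all }\lambda,\mu>0.
\end{equation}
Conversely, the infimum in $ii)$ is nonpositive, because $\JJ_\G(\lambda)\le\JJ_\R(\lambda)\to0$ as $\lambda\to0$. If $u\in H^1_\mu(\G)$ and $E(u,\G)\le0$, then $\lambda=\LL(u)$ is positive and $J_\lambda(su)$ is maximal at $s=1$. Hence $E(u,\G)\ge\JJ_\G(\lambda)-\lambda\mu/2$.

$iii)$ By the previous step $\lambda>0$ and $J_\lambda(u)=\JJ_\G(\lambda)$, so equality holds in \eqref{young}. Letting the mass vary in \eqref{young} gives the formula for $\ee_\G'$. If an action ground state $v$ of frequency $\lambda$ had $sv\in H^1_\mu(\G)$ for a positive $s\ne1$, then $J_\lambda(sv)<J_\lambda(v)=J_\lambda(u)$, against the minimality of $u$.
\end{proof}

Let
\[
f(s)=s^2-\frac2p s^p,\qquad s>0.
\]
This function increases on $(0,1]$ and decreases on $[1,\infty)$. For a positive solution of frequency $1$,
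\begin{equation}\label{he}
h_e=(u')^2-f(u)
\end{equation}
is constant on each edge $e$. It vanishes on half-lines, and it equals $-f(1)$ on the edges where $u$ is constant, that is, $u\equiv1$.

\begin{lemma}\label{shape}
Let $u$ be an action ground state on a noncompact graph $\G$.
\begin{itemize}
\item[a)] $1\le\|u\|_\infty^2\le\|u\|_{H^1}^2=\|u\|_p^p\le P$.
\item[b)] On a bounded edge, $u$ is constant or has at most two interior critical points.
\item[c)] The restrictions of $u$ to half-lines with the same vertex coincide.
\item[d)] On a loop, $u$ is symmetric about the midpoint.
\item[e)] $\G$ does not have exactly two vertices, both carrying half-lines, and no loop.
\end{itemize}
\end{lemma}

\begin{proof}
$a)$ Use $\|u\|_2^2\le\|u\|_p^p$, integrate $(u^2)'$ along a path to infinity, and recall that $S(\G)\le S(\R)$.

$b)$ By minimality, the form
\[
Q(\varphi)=\int_\G|\varphi'|^2+\varphi^2-(p-1)u^q\varphi^2\dx
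\]
is nonnegative on the hyperplane $H=\{\int u^{p-1}\varphi=0\}$. Moreover $Q(u,\varphi)=-q\int u^{p-1}\varphi$. Suppose that $u$ is not constant on an edge and has interior critical points $x_1<x_2<x_3$ there. Some nonzero combination $\varphi$ of $u'\mathbf 1_{[x_1,x_2]}$ and $u'\mathbf 1_{[x_2,x_3]}$ lies in $H$, and $Q(\varphi)=0$ because $u'$ solves the linearized equation. Thus $Q(\varphi,\cdot)$ vanishes on $H$ and on $u$, and $\varphi$ solves the linearized equation on the whole edge. Since it vanishes near the endpoints, it is zero, a contradiction.

$c)$ By \eqref{he} the two outgoing derivatives agree up to sign. If they were different, the two half-lines would carry a whole soliton. As $\G\ne\R$, we would get $\|u\|_p^p>P$.

$d)$ Again the two outgoing derivatives at the vertex $\vv$ of the loop $\mathcal C$ agree up to sign, and the claim follows if they are equal. Otherwise $u$ is a smooth solution on the circle $\mathcal C$, with $u'(\vv)\neq0$. Given $\alpha,\beta\in\R$, let $\varphi=\alpha u$ outside $\mathcal C$ and $\varphi=\beta u+cu'$ on $\mathcal C$, where $c=(\alpha-\beta)u(\vv)/u'(\vv)$. Then $\varphi\in H^1(\G)$ and
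\[
Q(\varphi)=-q\alpha^2\int_{\G\setminus\mathcal C}u^p\dx-q\beta^2\int_{\mathcal C}u^p\dx .
\]
So $Q$ is negative definite on a plane, which is impossible since $Q\ge0$ on $H$.

$e)$ In such a graph a maximum point of $u$ lies on a simple path joining two half-lines, so \eqref{PS} applies. Since $S(\G)\le S(\R)$, equality holds in \eqref{PS} and $\widehat u=\phi$. In particular $u$ is constant on no edge. An edge outside the path then gives a third preimage to an interval of values, which prevents equality.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{finite}

Fix the combinatorial graph formed by the vertices and the bounded edges, and regard $\ell$ and $N=(N_\vv)$ as parameters. A positive solution of frequency $1$ with property $c)$ is determined by its \emph{data}: the values $a_\vv=u(\vv)$, the outgoing derivatives at the ends of the bounded edges, and the common outgoing derivative $b_\vv$ along the half-lines at $\vv$ (with $b_\vv=0$ if $N_\vv=0$). Through \eqref{scaling}, a ground state is determined by its multiplier and by the data of its rescaling.

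\begin{proposition}\label{definable}
There are definable families, indexed by $\ell$ and by real parameters $N_\vv\ge0$, which coincide, whenever $N$ corresponds to a noncompact graph $\G$, with
\begin{itemize}
\item[i)] the number $\JJ_\G(1)$ and the set of data of the action ground states;
\item[ii)] the function $\ee_\G$, with values in $[-\infty,0]$, and the set of masses, multipliers and data of the ground states.
\end{itemize}
\end{proposition}

\begin{proof}
Consider solutions of $w''=w-w^{p-1}$ on a compact interval, with $0<w\le\sqrt P$. Call \emph{record} of $w$ the list formed by the length of the interval, the Cauchy data at both ends, $\int w^2$ and $\int w^p$.

A solution with $w'>0$ in the interior joins the Cauchy data $(a,b)$ to $(a',b')$ if and only if
\[
a<a',\qquad b,b'\ge0,\qquad b^2-f(a)=b'^2-f(a')=:h,\qquad h+f>0\ \text{ on }(a,a').
\]
The length and the two integrals are then
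\begin{equation}\label{Ik}
I_\kappa(h,a,a')=\int_a^{a'}\frac{s^\kappa\,ds}{\sqrt{h+f(s)}},\qquad\kappa=0,2,p,
\end{equation}
and these functions are definable by Lemma \ref{integrals}. So the records of increasing solutions form a definable set, and so do those of decreasing and of constant ones. Joining at most three monotone pieces with matching Cauchy data, we see that the records of all solutions that are constant or have at most two interior critical points form a definable set.

Let $\Sigma(\ell,N)$ be the set of data that are joined on each bounded edge $e$ by such a solution of length $\ell_e$, satisfy $b_\vv^2=f(a_\vv)$ when $N_\vv>0$, and satisfy the Kirchhoff conditions, to which the half-lines contribute $N_\vv b_\vv$. This family is definable. For integer $N$ its elements are data of positive solutions in $H^1(\G)$, and by Lemma \ref{shape} it contains the data of every action ground state. The quantities $\|u\|_2^2$ and $\|u\|_p^p$ are definable on it, since the contribution of a half-line is a supremum of contributions of compact intervals.

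Every positive solution has action $(\frac12-\frac1p)\|u\|_p^p\ge\JJ_\G(1)$. Hence, by Lemma \ref{dual} $i)$,
\[
\JJ_\G(1)=\Big(\frac12-\frac1p\Big)\min\Big\{P,\ \inf_{\Sigma(\ell,N)}\|u\|_p^p\Big\},
\]
and the action ground states are the elements of $\Sigma(\ell,N)$ at this level. This proves $i)$. By \eqref{scaling} and Lemma \ref{dual} $ii)$, the functions $\JJ_\G$ and $\ee_\G$ are definable. By Lemma \ref{dual} $iii)$, $M(\mu)$ consists of the action ground states, of any frequency, with mass $\mu$ and energy $\ee_\G(\mu)$. This proves $ii)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Apply analytic cell decomposition in the variables $(\ell,N,\mu)$ to the set $\{M(\mu)\neq\emptyset\}$ and to the function $\ee_\G(\mu)$ on it. For fixed $(\ell,N)$ the cells cut $(0,\infty)$ into a bounded number of points and open intervals. On each interval either $i)$ holds, or ground states exist and $\ee_\G$ is analytic.

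In the second case $\LL\equiv-2\ee_\G'(\mu)$ on $M(\mu)$ by Lemma \ref{dual}. By the same lemma $\ee_\G$ is concave and different masses have different multipliers. Thus $\ee_\G''\le0$, and $\ee_\G''$ vanishes on no subinterval. Its zeros in these intervals are therefore finite members of a definable family, so their number is bounded, and we remove them as well. Finally, the bounded edges can form only finitely many combinatorial graphs for a given $n$.
\end{proof}

\section{Uniqueness: proof of Theorem \ref{thm2}}\label{uni}

Theorem \ref{thm2} will follow by scaling from a statement at fixed frequency.

\begin{proposition}\label{generic}
Fix a noncompact combinatorial graph with $n\ge1$. The set $B$ of lengths $\ell$ for which $\G_\ell$ has more than one action ground state has dimension less than $n$.
\end{proposition}

\begin{proof}
The set $B$ is definable. Suppose that it has interior points. By definable choice and (O1) there is an open box $U\subset B$ on which $\JJ(\ell):=\JJ_{\G_\ell}(1)$ is analytic, and on which two action ground states $u\ne\tilde u$ have definable, analytic data. We write $b_{e,\vv}$ for the outgoing derivative of $u$ at $\vv$ along $e$, and we set $m_e=2$ if $e$ is a loop and $m_e=1$ otherwise. By Lemma \ref{shape} $c)$ and $d)$, the Kirchhoff condition reads
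\begin{equation}\label{kirch}
\sum_{e\ni\vv,\ e\text{ bounded}}m_eb_{e,\vv}+N_\vv b_\vv=0 .
\end{equation}
Quantities related to $\tilde u$ carry a tilde. We shall repeatedly shrink $U$; in this way any given definable condition may be assumed to hold everywhere or nowhere.

\medskip\noindent\emph{Step 1: $h_e=\tilde h_e$ for every edge.} Let $u_t$ be obtained from $u$ by stretching the bounded edge $e$ by a factor $t$. The smooth function $t\mapsto\max_sJ_1(su_t)$ bounds from above the level of the stretched graph, with equality at $t=1$. Its derivative at $t=1$ is
\[
\frac{d}{dt}J_1(u_t)\Big|_{t=1}=\int_e\Big(-\frac12|u'|^2+\frac12u^2-\frac1pu^p\Big)dx=-\frac12\ell_eh_e .
\]
Hence $h_e=-2\,\partial\JJ/\partial\ell_e=\tilde h_e$. (For one bounded edge, the equality of these constants is also the key point in \cite{DST}.)

This settles the case $n=1$. By Lemma \ref{shape} $e)$ the edge $e$ is a terminal edge or a loop, attached to a vertex $\vv$. Let $o$ be its tip or its midpoint. Then $u'(o)=0$, the value $u(o)$ determines $u$, and $f(u(o))=-h_e=f(\tilde u(o))$. As $u\ne\tilde u$, the value $-h_e$ is taken twice by $f$, so $h_e<0$. Now \eqref{kirch} gives $m_e^2h_e=(N_\vv^2-m_e^2)b_\vv^2$, whence $N_\vv<m_e$. So $\G$ is a tadpole, where the action ground state is unique for every length and every $p>2$ (\cite[Proposition 1.17]{ACT2}). From now on $n\ge2$.

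\medskip\noindent\emph{Step 2: the numbers $h_e$ are local coordinates on $U$.} Let $\mathcal B$ be the set of bounded edges where $u$ is not constant, $n_1=\#\mathcal B$ and $h=(h_e)_{e\in\mathcal B}$. Call a vertex \emph{transparent} if the ends of the edges that meet there, half-lines included, can be grouped in pairs with opposite nonzero outgoing derivatives. We may assume that $\mathcal B$, the set $\mathcal V_0$ of transparent vertices and a choice of the pairs are the same throughout $U$. We claim that
\begin{equation}\label{count}
n_1\le\dim h(U)+\#\mathcal V_0 .
\end{equation}

To see this, let $\vv\notin\mathcal V_0$ and $y=f(a_\vv)$. If an outgoing derivative at $\vv$ vanishes, then $y=-h_e$ for the corresponding edge. Otherwise, grouping the edges at $\vv$ according to the value $\eta$ of $h_e$, the Kirchhoff condition becomes a nonempty sum $\sum_\eta c_\eta\sqrt{\eta+y}=0$ with nonzero integers $c_\eta$. This analytic function of $y$ is not identically zero, as its derivative blows up at $y=-\min\eta$. In both cases $h$ leaves countably many possibilities for $a_\vv$. Next, $h$ and all the vertex values leave countably many possibilities for $\ell_e$, $e\in\mathcal B$, because a nonconstant solution of the differential equation takes each value at isolated points. So the fibres of $\ell\mapsto(h,(a_\vv)_{\vv\in\mathcal V_0})$ have dimension at most $n-n_1$, and \eqref{count} follows.

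The pairs chain the half-lines and the edges in $\mathcal B$ into maximal trails, open or closed. Along each trail $u$ is a smooth solution and $h_e$ is constant. Let the trail $T$ have $n_T$ bounded edges and $j_T$ pairs. Set $\delta_T=0$ if $T$ contains a half-line, in which case $h_e=0$ along it, and $\delta_T=1$ otherwise. Transparent vertices have degree at least four, so
\begin{equation}\label{count2}
\dim h(U)\le\sum_T\delta_T,\qquad\#\mathcal V_0\le\frac12\sum_Tj_T .
\end{equation}
A trail with two half-lines carries a whole soliton, so it covers $\G$ by Lemma \ref{shape} $a)$. Then $n_1=n$, $j_T=n+1$, and \eqref{count} gives $n\le(n+1)/2$, which is false. For every other open trail $\delta_T=n_T-j_T$. For a closed trail $n_T=j_T\ge2$ by Lemma \ref{shape} $d)$, so that $\delta_T+j_T/2\le n_T$. Therefore \eqref{count} and \eqref{count2} yield
\[
n_1\le n_1-\frac12\sum_{T\text{ open}}j_T .
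\]
Thus every pair belongs to a closed trail. It follows that every edge at a transparent vertex is bounded and has transparent endpoints. Since $\G$ is connected and noncompact, $\mathcal V_0=\emptyset$, and $\dim h(U)=n_1$.

If $n_1<n$, there is a vertex $\vv$ where an edge with $u\equiv1$ meets an edge on which $u$ is not constant. Then $a_\vv=1$, and \eqref{kirch} reads
\[
\sum_{e\in\mathcal B,\ e\ni\vv}\pm m_e\sqrt{h_e+f(1)}\pm N_\vv\sqrt{f(1)}=0 .
\]
If the sum is empty, this is false because $N_\vv\ge1$. If not, it contradicts $\dim h(U)=n_1$. So $n_1=n$ and $h(U)$ has interior points. By Sard's theorem we may assume that $h$ is a diffeomorphism of $U$ onto a connected open set $W$. From now on $\ell$ and the data of $u$ and $\tilde u$ are functions of $h\in W$.

\medskip\noindent\emph{Step 3: the data at a vertex.} Let $e_1,\dots,e_d$ be the bounded edges at $\vv$, and write $m_i=m_{e_i}$, $b_i=b_{e_i,\vv}$ and $y_\vv=f(a_\vv)$. By \eqref{kirch}, the point $z_\vv=(y_\vv,b_1,\dots,b_d)$ belongs to
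\[
X_\vv=\begin{cases}\{(y,b)\in\R\times\R^d:\ \sum_im_ib_i=0\}&\text{if }N_\vv=0,\\
\{(y,b)\in\R\times\R^d:\ N_\vv^2y=(\sum_im_ib_i)^2\}&\text{if }N_\vv>0,\end{cases}
\]
a connected analytic manifold of dimension $d$. The map $\pi:X_\vv\to\R^d$, $\pi(y,b)=(b_i^2-y)_i$, satisfies $\pi(z_\vv(h))=(h_{e_1},\dots,h_{e_d})$. Hence $\pi$ is a local diffeomorphism at $z_\vv(h)$, and locally $z_\vv=\pi^{-1}(h_{e_1},\dots,h_{e_d})$. So $z_\vv$ is an open map into $X_\vv$, and it depends only on the $h_e$ with $e\ni\vv$. Since $X_\vv$ is invariant under $(y,b)\mapsto(ty,\sqrt t\,b)$, which multiplies $\pi$ by $t$, we also get
\begin{equation}\label{homog}
y_\vv(th)=t\,y_\vv(h),\qquad b_i(th)=\sqrt t\,b_i(h)\qquad\text{for $t$ near }1 .
\end{equation}
By openness we may assume that $y_\vv\notin\{0,f(1)\}$ and, if $\vv$ has degree at least three, that all $b_i\ne0$. In the latter case, differentiating \eqref{kirch} with the help of $b_j^2=h_{e_j}+y_\vv$ and $b_\vv^2=y_\vv$ gives
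\[
\frac{m_i}{b_i}+\frac{\partial y_\vv}{\partial h_{e_i}}\Big(\sum_j\frac{m_j}{b_j}+\frac{N_\vv}{b_\vv}\Big)=0,
\]
the last term being absent if $N_\vv=0$. In particular $\partial y_\vv/\partial h_{e_i}\neq0$. All this holds for $\tilde u$ too.

We record a consequence for vertices of degree at least three:
\begin{equation}\label{sign}
a_\vv=\tilde a_\vv\ \text{ on }W\quad\Longrightarrow\quad(\tilde b_1,\dots,\tilde b_d)=\sigma_\vv(b_1,\dots,b_d)\ \text{ with }\sigma_\vv=\pm1 .
\end{equation}
Indeed, by Step 1, $\tilde b_i=\sigma_ib_i$ with constant signs $\sigma_i$. This change of signs maps an open subset of $X_\vv$ into $X_\vv$. So the linear forms $\sum m_i\sigma_ib_i$ and $\sum m_ib_i$ are proportional, and the $\sigma_i$ coincide.

\medskip\noindent\emph{Step 4: $u$ and $\tilde u$ have the same data at some vertex.} Choose distinct bounded edges $e,e'$ whose set $\mathcal V$ of common vertices is not empty. We let $h_{e'}$ vary and keep the other coordinates fixed. The restriction of $u$ to $e$ remains an arc of one nonconstant orbit. By Step 3, only the ends of the arc that correspond to vertices in $\mathcal V$ move. A change $da_\vv$ at one end changes the length of the arc by $-da_\vv/b_{e,\vv}$. Therefore
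\begin{equation}\label{mixed}
\frac{\partial\ell_e}{\partial h_{e'}}=-\sum_{\vv\in\mathcal V}\frac{m_e}{b_{e,\vv}\,f'(a_\vv)}\,\frac{\partial y_\vv}{\partial h_{e'}} .
\end{equation}
For $a\neq1$ define $A_a(t)$, for $t$ near $1$, by
\begin{equation}\label{Aa}
f(A_a(t))=tf(a),\qquad A_a(1)=a,
\end{equation}
so that $A_a'=f(a)/f'(A_a)$. Fix $h\in W$, evaluate \eqref{mixed} at $th$ and use \eqref{homog}. The left-hand side is the same for $u$ and $\tilde u$, hence
\begin{equation}\label{relation}
\sum_{\vv\in\mathcal V}c_\vv A'_{a_\vv}(t)=\sum_{\vv\in\mathcal V}\tilde c_\vv A'_{\tilde a_\vv}(t),\qquad\text{where }\ c_\vv=\frac{m_e}{b_{e,\vv}\,y_\vv}\frac{\partial y_\vv}{\partial h_{e'}}\ne0 .
\end{equation}
By Lemma \ref{indep}, the functions $A_a'$ with different indices $a$ are linearly independent. If $\mathcal V=\{\vv\}$ we conclude that
\begin{equation}\label{start}
a_\vv=\tilde a_\vv,\qquad c_\vv=\tilde c_\vv\qquad\text{on }W .
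\end{equation}

We can always choose $e,e'$ with one common vertex, unless all bounded edges join the same two distinct vertices $\vv,\ww$. In that case, by Lemma \ref{shape} $e)$, we may assume $N_\vv>0=N_\ww$. If $a_\vv=a_\ww$ or $a_\vv=\tilde a_\ww$ on an open set, the Kirchhoff condition at $\ww$ gives $\sum\pm b_i=0$ on an open subset of $X_\vv$. This is impossible, since the $b_i$ are coordinates on $X_\vv$. So we may assume $a_\vv\notin\{a_\ww,\tilde a_\ww\}$, and \eqref{relation} again gives \eqref{start}.

By \eqref{sign} we have $\tilde c_\vv=\sigma_\vv c_\vv$, so $\sigma_\vv=1$. Thus $u$ and $\tilde u$ have the same Cauchy data at $\vv$ along the bounded edges and, by \eqref{kirch}, along the half-lines.

\medskip\noindent\emph{Step 5: conclusion.} If the data agree at a vertex, then $u=\tilde u$ on every edge that meets it. At an adjacent vertex $\ww$ of degree at least three, the values and one nonzero derivative agree. So $\sigma_\ww=1$ in \eqref{sign}, and the data agree at $\ww$. By connectedness $u=\tilde u$, a contradiction.
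\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By \eqref{scaling}, the frequencies at which $\G_\ell$ has several action ground states form the set $\Lambda_\ell=\{\lambda>0:\sqrt\lambda\,\ell\in B\}$. The set $\{(\lambda,\ell):\lambda\in\Lambda_\ell\}$ is in definable bijection with $(0,\infty)\times B$, so its dimension is at most $n$. Hence the definable cone $\{\ell:\Lambda_\ell\text{ contains an interval}\}$ has dimension less than $n$. Let $\Omega$ be the complement of its closure.

For $\ell\in\Omega$ the set $\Lambda_\ell$ is finite. By Proposition \ref{definable}, its cardinality is bounded in terms of $p$ and $n$. If $\mu\notin Z(\G_\ell)$ carries two ground states, Lemma \ref{dual} $iii)$ shows that their common multiplier lies in $\Lambda_\ell$ and determines $\mu$. So uniqueness fails for at most $\#Z(\G_\ell)+\#\Lambda_\ell$ masses.
\end{proof}

\begin{remark}
The arguments on action ground states never use $p\le6$. Thus, for every $p>2$ and for generic lengths, there is at most one action ground state at all but a bounded number of frequencies.
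\end{remark}

\section{Non--uniqueness: proof of Proposition \ref{hidden} and Theorem \ref{thm3}}\label{nonuni}

In this Section $p\in(2,6)$, that is, $0<q<4$.

\subsection{A graph with a hidden symmetry}

\begin{proof}[Proof of Proposition \ref{hidden}]
Join two vertices $\vv,\ww$ by an edge, and attach to each a half-line and a terminal edge of length $t$. Attach also a loop of length $2s$ to $\vv$, and two terminal edges of length $s<t$ to $\ww$. Fix $t$ so large that $\ee_\G(\mu)<\ee_\R(\mu)$ for all $\mu\in K$ and all $s$, and let $u\in M(\mu)$.

From $E(u,\G)<0$ we get $\|u\|_\infty^4\le4\mu\|u'\|_2^2\le\frac8p\mu^2\|u\|_\infty^q$. So $\|u\|_\infty\le C$, independently of $s$ and of $\mu\in K$. The difference $\psi$ of the restrictions of $u$ to the two short terminal edges satisfies $\psi(0)=\psi'(s)=0$ and, by \eqref{nls}, $\|\psi'\|_2^2\le(p-1)C^q\|\psi\|_2^2$. For $s$ small, the Poincar\'e inequality gives $\psi=0$. By Lemma \ref{shape} $d)$, $u$ also has the same profile on the two halves of the loop.

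We can therefore define $\tilde u$ by exchanging the roles of $\vv$ and $\ww$, with the two halves of the loop corresponding to the two short edges. All norms are preserved, so $\tilde u\in M(\mu)$ and $\LL(\tilde u)=\LL(u)$. If $\tilde u=u$, almost every value is taken at least twice, and \eqref{PS} gives $E(u,\G)\ge\ee_\R(\mu)$. Hence $\tilde u\neq u$. On the other hand, an isometry of $\G$ can only flip the loop and permute the short edges, so it leaves $u$ unchanged.
\end{proof}

\subsection{Graphs with prescribed exceptional masses}

Let $F=\{\mu_1<\dots<\mu_k\}$. Given $T>0$, a small $\eps>0$ with $1/\eps\in\N$, and $\tau=(\tau_1,\dots,\tau_k)$, we set $\tau_0=0$ and define a graph $\G(\eps,\tau)$ as follows. The vertices $\vv_0,\dots,\vv_k$ are joined in a row by $k$ edges of length $T$, which we call \emph{links}. At $\vv_j$ we attach
\[
(j+1)/\eps\ \text{ half-lines}\qquad\text{and}\qquad\text{a terminal edge $\ti_j$ of length }t_j=T+\eps\tau_j .
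\]
On $\ti_j$ we place $x=0$ at the tip. Ground states will concentrate on one terminal edge, and they prefer long edges and vertices of low degree, as observed for large masses in \cite{BMP}. We balance the two effects so that the preferred edge changes exactly at $\mu_1,\dots,\mu_k$. As in \cite{DST}, the lengths are finally adjusted by a degree argument.

The limit problem as $\eps\to0$ is \eqref{nls} on $[0,T]$, with
\begin{equation}\label{dir}
\lambda>0,\qquad U'(0)=U(T)=0,\qquad U>0\ \text{ on }[0,T).
\end{equation}
Its properties are well known (see e.g. \cite{NTV}) and can be read from explicit formulas. Put $c=U(0)$ and $\rho=p\lambda/(2c^q)$. A solution reaches zero if and only if $\rho<1$. It is then decreasing up to its first zero, which is $\sqrt{\rho/\lambda}\,K_0(\rho)$, where
\[
K_\kappa(\rho)=\int_0^1\frac{r^\kappa\,dr}{\sqrt{1-r^p-\rho(1-r^2)}} .
\]
So the solutions of \eqref{dir} are parametrized by $\rho\in(0,1)$, with
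\[
\lambda=\rho K_0^2/T^2,\qquad\|U\|_2^2=(p/2)^{2/q}(K_0/T)^{\frac4q-1}K_2 .
\]
Both expressions have positive derivative and diverge as $\rho\to1$. Hence there is exactly one solution $U_\mu$ for each mass $\mu$ in an interval $(m_0,\infty)$, and its multiplier $\lambda_D(\mu)$ satisfies $\lambda_D'>0$. Let $\Upsilon(x;c,\lambda)$ solve \eqref{nls} with $\Upsilon(0)=c$, $\Upsilon'(0)=0$. Then
\begin{equation}\label{nondeg}
(c,\lambda)\mapsto\Big(\Upsilon(T),\int_0^T\Upsilon^2dx\Big)\quad\text{has invertible differential at }(U_\mu(0),\lambda_D(\mu)).
\end{equation}
Indeed, the first zero has nonzero derivative in $c$, and the mass has nonzero derivative along the curve $\Upsilon(T)=0$.

Note that $m_0\to0$ as $T\to\infty$. We fix $T$ so large that $m_0<\mu_1$ and that, by \eqref{suff}, ground states of masses $\mu_1,\dots,\mu_k$ exist on every $\G(\eps,\tau)$. We define
\[
\theta_j(\mu,\tau)=\tau_j+\frac1{(j+1)\sqrt{\lambda_D(\mu)}},\qquad
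\tau_j^*=\sum_{i=1}^j\frac1{i(i+1)\sqrt{\lambda_D(\mu_i)}},
\]
so that
\begin{equation}\label{theta}
\theta_j(\mu,\tau^*)-\theta_{j-1}(\mu,\tau^*)=\frac1{j(j+1)}\Big(\lambda_D(\mu_j)^{-1/2}-\lambda_D(\mu)^{-1/2}\Big).
\end{equation}
This has the sign of $\mu-\mu_j$. Thus $\max_i\theta_i(\mu,\tau^*)$ is attained by a single index if $\mu\notin F$, and exactly by $j-1$ and $j$ if $\mu=\mu_j$.

In the next two lemmas $\eps\to0$ and $\tau\to\tau^*$ along a sequence, whose index we omit.

\begin{lemma}\label{conc}
Let $u$ be ground states on $\G(\eps,\tau)$, with masses $\mu$ and multipliers $\lambda$, and let $v$ be their rescalings \eqref{scaling}. Up to subsequences, $\sqrt\lambda\,T\to L\in(0,\infty]$ and there is $j$ such that
\[
\|v-V\|_{H^1(\ti_j)}\to0,\qquad\|v\|_{H^1(\G\setminus\ti_j)}\to0 .
\]
Here $V=\phi$ if $L=\infty$. Otherwise $V$ is the solution of \eqref{dir} on $[0,L]$ with multiplier $1$, extended by zero.
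\end{lemma}

\begin{proof}
By Lemma \ref{shape} $a)$ and $c)$, the squared $H^1$ norm of $v$ on each half-line is at most $\eps P$. So $v\le\eta:=\sqrt{\eps P}$ on the half-lines and at the $\vv_i$. Since $\|v\|_\infty\ge1$ and $\|v'\|_2^2\le P$, the rescaled edges cannot shrink to points, and $L>0$.

Let $\sigma(l)$ be the infimum of $\|w\|_{H^1}^2/\|w\|_p^2$ over the functions of $H^1(\R^+)$ that vanish on $[l,\infty)$, and $\sigma(\infty)=S(\R^+)$. This function is nonincreasing and continuous on $(0,\infty]$. By symmetric rearrangement, the same quotient is at least $2^{1-2/p}\sigma(l/2)\ge2^{1-2/p}\sigma(l)$ on $H^1_0(0,l)$.

The function $w=(v-\eta)^+$ vanishes on the half-lines and at the $\vv_i$, and
\[
\|v-w\|_p^p\le\eta^qP\to0,\qquad\|v\|_{H^1}^2\ge\|w\|_{H^1}^2+\|v-w\|_{H^1}^2 .
\]
Let $x_e=\lim\|w\|_{L^p(e)}^p/\|v\|_p^p$ for each bounded edge, so that $\sum x_e=1$. Comparing $v$ with functions supported in $\ti_0$, we find
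\[
\sigma(L)\ge\lim\frac{\|v\|_{H^1}^2}{\|v\|_p^2}\ge\lim\frac{\|w\|_{H^1}^2}{\|v\|_p^2}\ge\sigma(L)\Big(\sum_{e\text{ terminal}}x_e^{2/p}+2^{1-2/p}\sum_{e\text{ link}}x_e^{2/p}\Big).
\]
This forces $x_{\ti_j}=1$ for some $j$, and then $v-w\mathbf 1_{\ti_j}\to0$ in $H^1$. The quotient of $w|_{\ti_j}$ tends to $\sigma(L)$. These functions are precompact in $H^1(\R^+)$: for $L<\infty$ because their supports are bounded, and for $L=\infty$ by Lemma \ref{dual} $i)$. Any limit is a nonnegative minimizer with $\|\cdot\|_{H^1}^2=\|\cdot\|_p^p$, hence it is $V$.
\end{proof}

By \eqref{scaling}, $\mu\to\infty$ if $L=\infty$. If $L<\infty$, then $\mu\to\bar\mu$ for some $\bar\mu>m_0$, $\lambda\to\lambda_D(\bar\mu)$, and $u$ tends uniformly to $U_{\bar\mu}$ on $\ti_j$ and to zero elsewhere. We first deal with large masses.

\begin{lemma}\label{large}
If $\mu\to\infty$, then eventually $\G(\eps,\tau)$ has at most one ground state of mass $\mu$.
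\end{lemma}

\begin{proof}
We first show that $j=k$ in Lemma \ref{conc}. If $j<k$, the rescaled edge $\ti_k$ is longer than $\ti_j$ by $\sqrt\lambda\,\eps(\tau_k-\tau_j)\ge2\eps$. Let $a=v(\vv_j)$ and $D=\|v\|^2_{H^1(\G\setminus\ti_j)}$. Then $a^2/\eps\le D\to0$ and $\int_{\G\setminus\ti_j}v^p=o(D)$. Copy $v|_{\ti_j}$ onto $\ti_k$, continue it linearly down to zero on an interval of length $2\eps$, and extend it by zero. The linear piece has squared $H^1$ norm $a^2(\frac1{2\eps}+\frac{2\eps}3)\le\frac23D$. The resulting function $w$ satisfies
\[
\|w\|_{H^1}^2\le\|v\|_{H^1}^2-D/3,\qquad\|w\|_p^p\ge\|v\|_p^p-o(D),
\]
so its quotient is smaller than that of $v$, a contradiction.

Suppose now that $u\ne\tilde u$ are ground states of mass $\mu$, along a subsequence. Both concentrate on $\ti_k$, and \eqref{scaling} gives $\omega:=\tilde\lambda/\lambda-1\to0$. Rescale both by means of $\lambda$, obtaining $v$ and $\tilde v$. Set $r=\|\tilde v-v\|_{H^1}+|\omega|$, $\varphi=(\tilde v-v)/r$ and $\nu=\omega/r$. Then, weakly on the rescaled graph,
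\begin{equation}\label{lin}
-\varphi''+\varphi-G\varphi=-\nu\tilde v,\qquad\int(v+\tilde v)\varphi\dx=0,
\end{equation}
where $G=(p-1)\int_0^1(v+s(\tilde v-v))^qds$ tends uniformly to $(p-1)\phi^q$ on $\ti_k$ and to zero elsewhere.

Up to subsequences, $\nu\to\nu_0$ and $\varphi|_{\ti_k}\to\varphi_0\in H^1(\R^+)$ locally uniformly. With $L_+=-\partial_x^2+1-(p-1)\phi^q$ we get
\[
L_+\varphi_0=-\nu_0\phi,\qquad\varphi_0'(0)=0,\qquad\int_0^\infty\phi\varphi_0\dx=0 .
\]
The function $z=\frac2q\phi+x\phi'$ satisfies $L_+z=-2\phi$, $z'(0)=0$ and $\int\phi z=(\frac2q-\frac12)\int\phi^2\neq0$. Testing with $z$ gives $\nu_0=0$. So $\varphi_0$ is a multiple of $\phi'$, and it vanishes because $\phi''(0)\ne0$. Testing \eqref{lin} with $\varphi$ now gives $\|\varphi\|_{H^1}\to0$, against $\|\varphi\|_{H^1}+|\nu|=1$.
\end{proof}

For bounded masses we describe all the candidates. Let $b(\mu)=-U_\mu'(T)>0$.

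\begin{lemma}\label{branches}
Let $K\subset(m_0,\infty)$ be a compact interval and let $j\in\{0,\dots,k\}$. For $\eps$ small, $\mu\in K$ and $|\tau-\tau^*|\le1$, there is a solution $u_j$ of \eqref{nls} on $\G(\eps,\tau)$, of mass $\mu$ and multiplier $\lambda_j$, with the following properties.
\begin{itemize}
\item[i)] It is the only solution of mass $\mu$ whose multiplier is close to $\lambda_D(\mu)$ and which is uniformly close to $U_\mu$ on $\ti_j$ and to zero elsewhere. The required closeness does not depend on $\eps$.
\item[ii)] The function $g_j^\eps(\mu,\tau)=\big(E(u_j,\G(\eps,\tau))-E(U_\mu,[0,T])\big)/\eps$ is continuous, and
\begin{equation}\label{dg}
\partial_\mu g_j^\eps=-(\lambda_j-\lambda_D)/(2\eps).
\end{equation}
\item[iii)] As $\eps\to0$, $g_j^\eps\to-\frac12b^2\theta_j$ uniformly, together with the derivative in $\mu$.
\end{itemize}
\end{lemma}

\begin{proof}
The unknowns are $\lambda$, the value $c$ at the tip of $\ti_j$, and the values $a_i$ at the $\vv_i$. On $\ti_j$ the solution is $\Upsilon(\cdot\,;c,\lambda)$. On each other bounded edge there is a unique small solution with the given values at the $\vv_i$ (and zero derivative at the tip), because $-\partial_x^2+\lambda$ is invertible. It is $C^1$ in these values, in $\lambda$ and in the length. Let $B_i$ be the sum of the outgoing derivatives at $\vv_i$ along bounded edges, and let $m$ be the total mass on these edges.

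On a half-line, the small $H^1$ solution starting from $a$ has initial derivative $-\chi(a)$ and mass $\chi(a)\psi(a)$, where
\[
\chi(a)=a\sqrt{\lambda-\tfrac2p|a|^q},\qquad\psi(a)=\frac1{\chi(a)}\int_0^a\frac{s^2\,ds}{\chi(s)} .
\]
Both functions are $a$ times an analytic function of $(|a|^q,\lambda)$, so they are $C^1$. The Kirchhoff conditions, the continuity at $\vv_j$ and the mass constraint become
\[
(i+1)\chi(a_i)=\eps B_i\quad(0\le i\le k),\qquad\Upsilon(T+\eps\tau_j)=a_j,\qquad m+\sum_iB_i\psi(a_i)=\mu .
\]
This system makes sense for all real $\eps$ near $0$ and is $C^1$ in all variables. At $\eps=0$ it is solved by $a=0$, $c=U_\mu(0)$, $\lambda=\lambda_D(\mu)$. Its Jacobian there is block triangular, and invertible by \eqref{nondeg}. The implicit function theorem gives $u_j$ and $i)$, with $(a,c,\lambda_j)$ of class $C^1$ in $(\mu,\tau,\eps)$.

Along a curve of solutions parametrized by the mass, the energy has derivative $-\lambda/2$. This gives \eqref{dg}. Since $\lambda_j$ is $C^1$ and equals $\lambda_D$ at $\eps=0$, the right-hand side of \eqref{dg} converges uniformly. It remains to compute the limit of $g_j^\eps$.

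At $\eps=0$ we have $B_j=b$ and $B_i=0$ for $i\neq j$. Hence, uniformly in $(\mu,\tau)$,
\[
a_j=\frac{\eps b}{(j+1)\sqrt{\lambda_D}}+o(\eps),\qquad a_i=o(\eps)\quad(i\ne j).
\]
As $u_j$ and $U_\mu$ have the same mass, $\eps g_j^\eps=J_{\lambda_D}(u_j)-J_{\lambda_D}(U_\mu)$. A half-line at $\vv_i$ contributes $\frac12\sqrt{\lambda_D}\,a_i^2(1+o(1))$, so all the half-lines together contribute $\frac12ba_j+o(\eps)$. The bounded edges other than $\ti_j$ contribute $O(\eps^2)$. By the first variation formula with a moving endpoint, the action on $\ti_j$ is $J_{\lambda_D}(U_\mu)-ba_j-\frac12b^2\eps\tau_j+o(\eps)$. Summing up,
\[
\eps g_j^\eps=-\tfrac12ba_j-\tfrac12b^2\eps\tau_j+o(\eps)=-\tfrac12\eps b^2\theta_j+o(\eps).\qedhere
\]
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm3}]
By Lemma \ref{branches}, the continuous maps
\[
\tau\mapsto\big(g_j^\eps(\mu_j,\tau)-g_{j-1}^\eps(\mu_j,\tau)\big)_{j=1,\dots,k}
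\]
converge uniformly on $\{|\tau-\tau^*|\le1\}$ to an invertible affine map that vanishes at $\tau^*$. By degree theory they have zeros $\tau^\eps\to\tau^*$. We show that $\G(\eps,\tau^\eps)$ has the required properties for $\eps$ small.

By \eqref{theta} and $\lambda_D'>0$, the function $b^2(\theta_j-\theta_{j-1})(\cdot\,,\tau^*)$ has a simple zero at $\mu_j$. So there is an open interval around $\mu_j$, independent of $\eps$, on which
\begin{equation}\label{transv}
\partial_\mu(g_j^\eps-g_{j-1}^\eps)(\mu,\tau^\eps)\ne0 .
\end{equation}

Ground states of mass $\mu_j$ exist. By Lemmas \ref{conc} and \ref{branches}, for $\eps$ small they are those among $u_0,\dots,u_k$ that have least energy. By \eqref{theta} and the choice of $\tau^\eps$, these are exactly $u_{j-1}$ and $u_j$. Their multipliers differ by \eqref{dg} and \eqref{transv}, so $\mu_j$ belongs to $Z(\G(\eps,\tau^\eps))$.

Suppose finally that, along a sequence $\eps\to0$, some mass $\mu^\eps\notin F$ carries two ground states. By Lemmas \ref{large} and \ref{conc} we may assume $\mu^\eps\to\bar\mu\in(m_0,\infty)$. By Lemma \ref{branches} $i)$, along a subsequence the two ground states are $u_i$ and $u_j$ with fixed $i<j$. Both have least energy, so $i$ and $j$ both maximize $\theta_\cdot(\bar\mu,\tau^*)$. Hence $\bar\mu=\mu_j$ and $i=j-1$. But then $g_j^\eps-g_{j-1}^\eps$ vanishes at $\mu_j$ and at $\mu^\eps\neq\mu_j$, contradicting \eqref{transv}.
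\end{proof}

\appendix
\section{Appendix}

Both lemmas below hold for every $p>2$, and use the form of the inverse of $f$ near $s=0$. If $w=\sqrt{f(s)}$, then $X=s^q$ solves $X=w^q(1-\frac2pX)^{-q/2}$. By Lagrange inversion, $X$ is a convergent power series in $w^q$ with positive coefficients. Since $s=w(1-\frac2pX)^{-1/2}$,
\begin{equation}\label{inverse}
s=\sum_{i\ge0}\alpha_iw^{1+iq}\quad\text{for small }w>0,\qquad\text{with all }\alpha_i>0 .
\end{equation}

\begin{lemma}\label{integrals}
For every $R>0$, the functions $I_0,I_2,I_p$ in \eqref{Ik} are definable on the set where $0<a<a'\le R$ and $h+f>0$ on $(a,a')$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $\gamma=2/q$ and let $F$ be analytic near $(0,0)$. We claim that
\[
\Phi_F(\xi,A,B)=\int_\xi^1F\big(AX,B(\xi/X)^\gamma\big)\frac{dX}X
\]
is definable for $\xi\in(0,1]$ and $|A|,|B|$ small. If $\gamma$ is rational, this follows from (O2). Otherwise let $F_0=F-F(0,0)$ and consider the vector fields
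\[
\dot X=X,\qquad\dot Y=-Y\big(\gamma-\delta F_0(AX,BY)\big),
\]
with small parameters $(\delta,A,B)$. They satisfy the assumptions of (O3).\footnote{In \cite{KRS} the family is given near a polycycle. To be literally in that setting, put $X=8x(1-x)$, $Y=8y(1-y)$ and take $\dot x=(1-2y)X$, $\dot y=-(1-2x)Y(\gamma-\delta F_0(AX,BY))$. The boundary of the unit square is then a polycycle with four non-resonant saddles, whose linear parts do not depend on the parameters, and near the origin the orbits are those of our family. Moving the transverse segments composes the transition map with restricted analytic maps.} The orbit through $(\xi,1)$ meets $\{X=1\}$ at a height $d(\xi,\delta,A,B)$, which is therefore definable for $\xi$ below some $\xi_0>0$. Integrating along the orbit,
\[
\log d=\gamma\log\xi+\delta\int_\xi^1F_0(AX,BY(X))\frac{dX}X ,
\]
and $Y(X)=(\xi/X)^\gamma$ when $\delta=0$. Thus $\Phi_F=\partial_\delta\log d\,|_{\delta=0}-F(0,0)\log\xi$ is definable for $\xi<\xi_0$. For $\xi\in[\xi_0,1]$ it is a restricted analytic function, and the claim follows.

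\smallskip\noindent\emph{Step 2.} The integrals $I_\kappa$ are finite, since a zero of $h+f$ at an endpoint is simple. For every $\eta>0$ the part of the integral over $s\ge\eta$ is definable by (O2). On the part $s\le\eta$, with $\eta$ small, we substitute \eqref{inverse}. Since $w^p=w^2w^q$, we are left with integrals of the form
\[
\int_\alpha^\beta\frac{w^mG(w^q)}{\sqrt{h+w^2}}\,dw,\qquad m\in\{0,2\},
\]
with $G$ analytic near $0$, and with small $0<\alpha<\beta$ depending definably on $a,a'$. If $h=0$, termwise integration gives a primitive $c\log w+w^mG_1(w^q)$ with $G_1$ analytic, which is definable. If $h\neq0$, we fix a large constant $K$, then take $\eta$ small, and split the interval into at most three parts.

Where $w\le\sqrt{|h|}/2$ we have $h>0$. Termwise integration gives a primitive of the form $h^{-1/2}w^{m+1}G_2(w^q,w^2/h)$, with $G_2$ restricted analytic.

Where $\sqrt{|h|}/2\le w\le K\sqrt{|h|}$ we put $w=\sqrt{|h|}\,r$ and $\zeta=|h|^{q/2}$. Up to the factor $|h|^{m/2}$, the integrand becomes $r^mG(\zeta r^q)(r^2\pm1)^{-1/2}$ with $r\in[1/2,K]$. It is globally subanalytic in $(\zeta,r)$, and (O2) applies.

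Where $w\ge K\sqrt{|h|}$, the integrand is $w^{m-1}F(w^q,h/w^2)$ with $F(x,y)=G(x)(1+y)^{-1/2}$. Call again $\alpha,\beta$ the endpoints of this part. For $m=0$ the substitution $X=(w/\beta)^q$ gives
\[
\frac1q\,\Phi_F\big((\alpha/\beta)^q,\ \beta^q,\ h/\alpha^2\big),
\]
which is definable by Step 1. For $m=2$ write $F(x,y)=G(x)+yF_1(x,y)$. The integrand becomes $wG(w^q)+hF_1(w^q,h/w^2)/w$, and both terms have already been treated.
\end{proof}

\begin{lemma}\label{indep}
Let $a_1,\dots,a_r$ be distinct positive numbers with $f(a_j)\notin\{0,f(1)\}$. The derivatives of the functions $A_{a_j}$ defined in \eqref{Aa} are linearly independent on every neighbourhood of $t=1$.
\end{lemma}

\begin{proof}
Let $g_-:(0,f(1))\to(0,1)$ and $g_+:(-\infty,f(1))\to(1,\infty)$ be the two analytic branches of $f^{-1}$, and let $y_j=f(a_j)$. A relation $\sum c_jA_{a_j}'=0$ means that
\[
\sum_{a_j<1}c_jg_-(ty_j)+\sum_{a_j>1}c_jg_+(ty_j)
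\]
is constant near $t=1$, hence on $(0,1]$. Within each sum the $y_j$ are distinct.

The second sum is analytic at $t=0$. By \eqref{inverse}, the first one equals
\[
\sum_{i\ge0}\alpha_i\Big(\sum_{a_j<1}c_jy_j^{\gamma_i}\Big)t^{\gamma_i},\qquad\gamma_i=\frac{1+iq}2,
\]
for small $t$. Two consecutive $\gamma_i$ cannot both be integers, for then $q/2$, and hence $1/2$, would be an integer. So $\sum_{a_j<1}c_jy_j^{\gamma_i}=0$ for infinitely many $i$. Letting $i\to\infty$, we find that $c_j=0$ whenever $a_j<1$.

Suppose that some other $c_j$ is not zero. The second sum is then constant on the interval of all real $t$ such that $ty_j<f(1)$ whenever $c_j\ne0$. This interval has a finite endpoint, at which exactly one term has unbounded derivative. This is a contradiction.
\end{proof}

\end{document}
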